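\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Var}{Var}

\title{Eigenvalues of Random Matrices with Independent Columns\\
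under Arbitrary Means and Covariance Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y\in\C^{n\times n}$ have independent columns with arbitrary means and
arbitrary covariance matrices $\Sigma_1,\ldots,\Sigma_n$. The coordinates of a
column may be dependent. We assume a small-ball bound for its one-dimensional
marginals. We prove that, after a deterministic left and right rescaling,
regularizing $\log\det YY^*$ at level $\eps$ changes its expectation by
$O(n\log\log(1/\eps)/\log(1/\eps))$. The bound is uniform over all such
matrices, sparse or dense, and is optimal up to the double logarithm.

We deduce a variational formula for the log-determinant and for the distribution
of the complex eigenvalues when the $\Sigma_i$ have small operator norms.
It needs no lower bound or commutation relation on the $\Sigma_i$. When
quadratic forms of the columns concentrate, at any rate, the formula gives the
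Brown measure of a free circular model. Under a fourth-moment bound on marginals
it holds with no concentration at all, and then depends on more than second
moments. For doubly stochastic covariance profiles in this setting, the circular
law holds if and only if the norms of the columns concentrate.
\end{abstract}

\section*{Introduction}

This paper concerns the complex eigenvalues of a square random matrix with
independent columns. Write $Y=A+X$, where $A=(a_1,\ldots,a_n)$ is deterministic
and $X=(x_1,\ldots,x_n)$ has independent centered columns in $\C^n$, and put
\[
 y_i:=a_i+x_i,\qquad \Sigma_i:=\E[x_ix_i^*],\qquad S_i:=\E[y_iy_i^*],\qquad
 \mu_Y:=\frac1n\sum_{j=1}^n\delta_{\lambda_j(Y)}.
\]
The usual factor $n^{-1/2}$ is absorbed in the columns, so that i.i.d.\ entries
correspond to $\Sigma_i=I_n/n$. We seek a deterministic approximation of
$\mu_Y$ that does not rely on any structure in $A$ or in the profile
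$(\Sigma_i)_{i\in[n]}$.

Girko's method \cite{Girko} recovers $\mu_Y$ from the values at $\eta=0$ of
\[
 \log\det\bigl((Y-zI_n)(Y-zI_n)^*+\eta I_n\bigr),\qquad z\in\C.
\]
For fixed $\eta>0$ this is a question about the resolvent of a sample
second-moment matrix. Such resolvents have deterministic equivalents in great
generality. In particular, Louart \cite{Louart} treats heterogeneous
noncommuting profiles under a control on quadratic forms, for spectral
parameters separated from $[0,\infty)$. The passage to $\eta=0$ is normally
made through lower bounds on small singular values. For a general profile this
step is impossible: a single singular value can carry a fixed fraction of the
log-determinant (Example~\ref{ex:sharp}).

We show that a deterministic change of coordinates always removes this
obstruction. Multiplying $Y$ on the left by an invertible matrix and on the
right by a diagonal matrix preserves the independence of the columns and
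changes the determinant by a known factor. If the marginals of the columns
satisfy a small-ball bound, some such rescaling makes the small singular values
negligible (Theorem~\ref{th:reg}). This leads to deterministic equivalents for
$\log|\det Y|$ and $\mu_Y$ (Theorems~\ref{th:det} and~\ref{th:eig}).

The equivalents cover two regimes. If the quadratic forms $x_i^*Bx_i$
concentrate, then $\mu_Y$ depends asymptotically only on $A$ and the
$\Sigma_i$, and is close to a Brown measure. If they do not, second moments are
insufficient, but one formula still describes $\mu_Y$, under assumptions on
one-dimensional marginals alone. It yields a necessary and sufficient condition
for the circular law (Theorem~\ref{th:circ}).

The proof has three steps. A capacity inequality for stable polynomials gives a
good rescaling that depends on the realization of $Y$. An entropy argument
replaces it by a deterministic one. Finally, we apply only a fractional power
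of this rescaling. Complex interpolation shows that the covariances then remain
small, so that a resolvent comparison at fixed regularization applies.

The statements, their relation to earlier work, and examples are in
Section~\ref{sec:main}. Section~\ref{sec:det} contains the deterministic
arguments and Section~\ref{sec:prob} the probabilistic ones. The appendix
records two auxiliary facts.

\section*{Notation}

We write $[n]:=\{1,\ldots,n\}$, $\one:=(1,\ldots,1)$, and $e_1,\ldots,e_n$ for
the standard basis. The symbols $|\cdot|$, $|\cdot|_\op$ and $|\cdot|_\hs$ stand
for the Euclidean, operator and Hilbert--Schmidt norms, $\preceq$ for the
Loewner order, and $s_j(\cdot)$ for singular values. On $\C$, $\Delta$ is the
Laplacian and $d^2z$ is Lebesgue measure. For $\eps\in(0,1]$, set
\[
 \omega(\eps):=\frac{\log\bigl(e+\log(1/\eps)\bigr)}{e+\log(1/\eps)}\leq\frac1e.
\]
The mixed discriminant and the capacity of $Q_1,\ldots,Q_n\succeq0$ are
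\[
 \D(Q_1,\ldots,Q_n):=\partial_{t_1}\cdots\partial_{t_n}\det\Bigl(\sum_it_iQ_i\Bigr),
 \qquad
 \capa(Q_1,\ldots,Q_n):=\inf_{t\in(0,\infty)^n}\frac{\det(\sum_it_iQ_i)}{t_1\cdots t_n}.
\]
The function $\D$ is multilinear and $\D((y_iy_i^*)_i)=|\det Y|^2$. Hence it is
nonnegative on positive semidefinite arguments, and
$\E|\det Y|^2=\D(S_1,\ldots,S_n)$.

\section{Main results and examples}
\label{sec:main}

Throughout, the $\Sigma_i$ are finite and nonzero, and there are constants
$L\geq1$ and $\gamma\in(0,1]$ such that
\begin{equation}\label{eq:SB}
 \mathbb P\bigl(|v^*x_i-b|\leq s\,(v^*\Sigma_iv)^{1/2}\bigr)\leq Ls^\gamma
\end{equation}
for all $i\in[n]$, $s>0$, $b\in\C$, and all $v\in\C^n$ with $v^*\Sigma_iv>0$.
This condition is preserved by linear maps of the columns. It places no
restriction on $\Sigma_i$, which may be singular.

\subsection{Deterministic results}

Let $\xi_1,\ldots,\xi_n$ be random elements such that the pairs $(x_i,\xi_i)$
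are independent. We call
\[
 \Xi_i:=\E[x_ix_i^*\mid\xi_i],\qquad i\in[n],
\]
a \emph{conditional profile}. The two main choices are $\Xi_i=\Sigma_i$ and
$\Xi_i=x_ix_i^*$. For a deterministic $U\succ0$ and positive random variables
$d=(d_i)$ with integrable logarithms, put
\begin{equation}\label{eq:Phi}
 \Phi(U,d):=\E\log\det\Bigl(U+\sum_i\frac{a_ia_i^*}{d_i}\Bigr)+\sum_i\E\log d_i.
\end{equation}
The deterministic equivalent of $\log|\det Y|^2$ is
\begin{equation}\label{eq:V}
 \V:=\inf_{P\succ0}\V(P),\qquad
 \V(P):=\sup_{U\succ0}\Bigl\{\Phi\bigl(U,(\tr(P\Xi_i))_i\bigr)-\tr(PU)\Bigr\}.
\end{equation}
The variables $\log\tr(P\Xi_i)$ are integrable by Lemma~\ref{lem:neg}. We write
$\V^z$ for the same quantity with $A-zI_n$ in place of $A$. When $A=0$, the
supremum is attained at $U=P^{-1}$, and
\[
 \V=\inf_{P\succ0}\Bigl\{\sum_i\E\log\tr(P\Xi_i)-\log\det P\Bigr\}-n.
\]
For $\Xi_i=x_ix_i^*$, the expression in braces is the population version of
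Tyler's scatter functional \cite{Tyler}.

For $\Xi_i=\Sigma_i$, formula \eqref{eq:V} has a meaning in free probability.
Let $(c_{ji})_{i,j\in[n]}$ be free standard circular elements of a tracial von
Neumann algebra $(\mathcal A,\tau)$, and set
\[
 Y_\free:=A\otimes1+\sum_{i,j}\Sigma_i^{1/2}e_je_i^*\otimes c_{ji}.
\]
Let $\Det$ be the Fuglede--Kadison determinant for the trace
$\frac1n\tr\otimes\tau$. The Brown measure \cite{Brown} of $Y_\free$ is the
probability measure $\mu_\free:=\frac1{2\pi}\Delta\log\Det(Y_\free-z)$.

\begin{theorem}\label{th:free}
If $\Xi_i=\Sigma_i$ for every $i$, then $\V^z=2n\log\Det(Y_\free-z)$ for every
$z\in\C$.
\end{theorem}

\subsection{Probabilistic results}

\subsubsection{Regularization after rescaling}

For $t\in(0,\infty)^n$, write $T:=\diag(t)$ and $S_t:=\sum_it_iS_i$. Define
\begin{equation}\label{eq:Lambda}
 F:=\E\log|\det Y|^2,\qquad
 \Lambda(\eps):=\inf_{t\in(0,\infty)^n}
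 \Bigl\{\E\log\det(YTY^*+\eps S_t)-\sum_i\log t_i\Bigr\}.
\end{equation}

\begin{theorem}[Universal regularization bound]\label{th:reg}
Assume that $\E|\det Y|^2>0$. Then $F$ is finite, and there is a constant $C$,
depending only on $L$ and $\gamma$, such that
\[
 0\leq\Lambda(\eps)-F\leq Cn\,\omega(\eps),\qquad \eps\in(0,1].
\]
Consequently, for each $\eps\in(0,1]$ there is a deterministic $t$ such that
$\widetilde Y:=S_t^{-1/2}YT^{1/2}$ satisfies
\[
 \E[\widetilde Y\widetilde Y^*]=I_n,\qquad
 \frac1n\,\E\sum_{j=1}^n\log\Bigl(1+\frac{\eps}{s_j(\widetilde Y)^2}\Bigr)
 \leq2C\,\omega(\eps).
\]
\end{theorem}

Nothing is assumed here about the sizes of $A$ and the $\Sigma_i$, or about
quadratic forms. The matrix $S_t$ is invertible because
$\det S_t\geq t_1\cdots t_n\,\E|\det Y|^2$.

\subsubsection{Determinants and eigenvalues}

Fix a conditional profile and a constant $\kappa\geq1$ such that
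\begin{equation}\label{eq:kappa}
 \E\bigl[(v^*\Xi_iv)^2\bigr]\leq\kappa\,(v^*\Sigma_iv)^2,
 \qquad v\in\C^n,\ i\in[n].
\end{equation}
Set
\begin{equation}\label{eq:delta}
 M_i:=\sup_{|B|_\op\leq1}\E\bigl|x_i^*Bx_i-\tr(\Xi_iB)\bigr|,\qquad
 \delta:=\frac1n\sum_i\bigl(|\Sigma_i|_\op+M_i\bigr),\qquad
 \rho:=\frac1n\E|Y|_\hs^2.
\end{equation}
The supremum is over deterministic complex matrices. Below, $O(\cdot)$ and $C$
involve constants that depend only on $L,\gamma,\kappa$ and an upper bound for
$\rho$.

\begin{theorem}[Log-determinant]\label{th:det}
Assume \eqref{eq:kappa}, $\delta\leq1$, and $\E|\det Y|^2>0$. Then $\V$ is
finite, and
\[
 |F-\V|=O\Bigl(\sqrt{\omega(\delta)}\,\bigl(n+\min\{|F|,|\V|\}\bigr)\Bigr),
 \qquad
 \E\bigl|\log|\det Y|^2-F\bigr|=O(\sqrt n).
\]
\end{theorem}

\begin{theorem}[Eigenvalue distribution]\label{th:eig}
Assume \eqref{eq:kappa} and $\delta\leq1$. For every $r>0$ and every
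$f\in C^2(\C)$ supported in $\{|z|\leq r\}$,
\[
 \E\left|\int f\,d\mu_Y-\frac1{4\pi n}\int\Delta f(z)\,\V^z\,d^2z\right|
 =O\left(\sup|\Delta f|\Bigl[\sqrt{\omega(\delta)}+\frac1{\sqrt n}\Bigr]\right),
\]
where the constant also depends on $r$.
\end{theorem}

The error tends to zero when $n\to\infty$ and $\delta\to0$, however slowly.
For $\Xi_i=\Sigma_i$, condition \eqref{eq:kappa} holds with $\kappa=1$. For
$\Xi_i=x_ix_i^*$, one has $M_i=0$. This gives the two regimes described in the
introduction.

\begin{corollary}\label{cor:two}
Consider a sequence of models with $n\to\infty$, fixed $L,\gamma$, bounded
$\rho$, and $\frac1n\sum_i|\Sigma_i|_\op\to0$. Let $f\in C_c^2(\C)$.
\begin{enumerate}
\item[\textnormal{(i)}] If
$\frac1n\sum_i\sup_{|B|_\op\leq1}\E|x_i^*Bx_i-\tr(\Sigma_iB)|\to0$, then
$\int f\,d\mu_Y-\int f\,d\mu_\free\to0$ in $L^1$.
\item[\textnormal{(ii)}] If $\E|v^*x_i|^4\leq\kappa(v^*\Sigma_iv)^2$ for all
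$v,i$, with $\kappa$ fixed, then
$\int f\,d\mu_Y-\frac1{4\pi n}\int\Delta f\,\V^z\,d^2z\to0$ in $L^1$, where
$\V^z$ is computed with $\Xi_i=x_ix_i^*$.
\end{enumerate}
\end{corollary}

\subsubsection{Doubly stochastic profiles}

A profile is \emph{doubly stochastic} if $\sum_i\Sigma_i=I_n$ and
$\tr\Sigma_i=1$ for every $i$.

\begin{theorem}[Criterion for the circular law]\label{th:circ}
Consider a sequence of models with $A=0$, doubly stochastic profiles, and fixed
$L,\gamma$. Suppose that some conditional profiles satisfy \eqref{eq:kappa}
with fixed $\kappa$, and that $\delta\to0$. Then $\mu_X$ converges weakly in
probability to the uniform law on the unit disk if and only if
\[
 \frac1n\sum_{i=1}^n\E\bigl||x_i|^2-1\bigr|\longrightarrow0.
\]
\end{theorem}

In the setting of Corollary~\ref{cor:two}(i), the criterion is automatically
satisfied. In the setting of (ii), it says that one quadratic form, the squared
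norm, decides whether the circular law holds.

\subsection{Rates, comparisons, and examples}

\subsubsection{Comparison with earlier results}

The quadratic-form condition in Corollary~\ref{cor:two}(i) is, in our
normalization, an averaged version of $M_\op^{(1)}=o(n)$ for the modulus
introduced in \cite{Louart}. The fixed point \eqref{eq:fp} below extends the
equation of that paper at negative spectral parameters, up to a harmless
truncation. Equivalents for regularized log-determinants with means and
independent entries appear in \cite{HLN}. For a common covariance, local laws
under quadratic-form concentration are proved in \cite{FMPW,MM}. These results
concern Hermitian matrices and do not control unregularized determinants.

The circular law for i.i.d.\ entries of finite variance is due to Tao and Vu
\cite{TV}. Dependent coordinates are treated in \cite{Ada,AC} for isotropic
log-concave models. For independent entries with a variance profile,
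deterministic equivalents are obtained in \cite{AEK} for comparable variances
and in \cite{CHNR} under an admissibility condition on the profile. Alt and
Kr\"uger \cite{AK} allow decaying correlations, with a uniform lower bound on
the covariance. Band and sparse profiles are studied in \cite{Tik,Han}. Han and
Song \cite{HS} prove circular and elliptic laws for doubly stochastic variance
profiles, and compare general variance profiles with the Brown measure of a
free model. Their entries, or pairs of transposed entries, are independent.

Our theorems allow arbitrary singular and noncommuting $\Sigma_i$, arbitrary
dependence within a column, and any mean with $|A|_\hs^2=O(n)$. They impose no
relation between $\delta$ and $n$, and they include columns outside the
Gaussian universality class. On the other hand, several of the works above
allow atoms or reach local scales. We do neither. Examples~\ref{ex:atoms}
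and~\ref{ex:sharp} show that, in this generality, \eqref{eq:SB} cannot be
dropped and logarithmic rates for the determinant cannot be avoided.

Several ingredients come from earlier work. Barvinok \cite{Bar} used random
determinants to estimate mixed discriminants. Lemma~\ref{lem:cap} adapts the
induction of Gurvits \cite{Gur}. Diagonal rescalings are the imaginary gauge
transformations of Hatano and Nelson \cite{HN}. The entropy bound for a randomly
selected index is standard; see \cite{RZ}. The choice of parameters in
Proposition~\ref{pro:fixed} is in the spirit of adaptive interpolation
\cite{BM}. Capacity formulas for Fuglede--Kadison determinants of matrix
semicircular elements are due to Mai and Speicher \cite{MS}, and Kargin
\cite{Kar} studies shifted elements. Theorem~\ref{th:free} is a formula of the
same type, included here to identify our equivalent.

\subsubsection{Selected illustrations}

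To check \eqref{eq:SB}, it suffices to consider whichever of the real and
imaginary parts of $v^*x_i$ has the larger variance.

\begin{example}[Log-concave columns and linear models]\label{ex:lc}
Let the $x_i$ be real and log-concave. A log-concave variable of variance one
has density at most one, so \eqref{eq:SB} holds with absolute constants. For an
isotropic log-concave $w$ and a symmetric $B$, one has
$\Var(w^\top Bw)\leq C|B|_\hs^2$ with $C$ absolute \cite{Let}. For
$\Xi_i=\Sigma_i$ this gives $M_i=O((|\Sigma_i|_\op\tr\Sigma_i)^{1/2})$. Thus
$\mu_Y$ is close to $\mu_\free$ as soon as $n\to\infty$, $\rho=O(1)$ and
$\frac1n\sum_i|\Sigma_i|_\op\to0$.

The same holds for $x_i=\Sigma_i^{1/2}w_i$ when $w_i$ has independent
standardized real coordinates with uniformly bounded densities and fourth
moments. In that case \eqref{eq:SB} follows from \cite{RV}: a unit linear
combination of independent variables with densities at most $K$ has density at
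most $\sqrt2K$.
\end{example}

\begin{example}[Polynomial generative models]
Let $y_i=p_i(w_i)$, where the $w_i$ are independent log-concave vectors of any
dimensions and the $p_i$ are polynomial maps of degree at most $k$. A nonzero
real polynomial $q$ of degree at most $k$ in a log-concave vector satisfies
$\mathbb P(|q|\leq s\|q\|_{L^2})\leq C_ks^{1/k}$ and
$\|q\|_{L^4}\leq C_k\|q\|_{L^2}$ \cite{CW}. So Corollary~\ref{cor:two}(ii)
applies to every such model with fixed $k$, bounded $\rho$ and
$\frac1n\sum_i|\Sigma_i|_\op\to0$.
\end{example}

\begin{example}[Two mixtures with the same covariance]
Let $x_i=\Xi_i^{1/2}g_i$, with standard Gaussian vectors $g_i$ independent of
the $\Xi_i$. First let $\Xi_i=r_iI_n/n$, with $r_i$ uniform on $\{1/5,9/5\}$,
as in the radial mixture of \cite{Louart}. Next let
$\Xi_i=(I_n+\sigma_iJ/2)/n$, with uniform signs $\sigma_i$ and a traceless
diagonal sign matrix $J$. In both cases $\Sigma_i=I_n/n$,
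$\delta=O(n^{-1/2})$, and the quadratic-form condition of
Corollary~\ref{cor:two}(i) fails. By Theorem~\ref{th:circ}, the circular law
fails for the first model and holds for the second.
\end{example}

\begin{example}[Long products, and the role of atoms]\label{ex:atoms}
Place independent $W\times W$ matrices $B_1,\ldots,B_m$ on the cyclic
subdiagonal of a block matrix $X$. The eigenvalues of $X$ are the $m$-th roots
of those of $B_m\cdots B_1$. Suppose that each block has independent
log-concave columns and a doubly stochastic profile, and that
$\max_i|\Sigma_i|_\op\to0$. Theorem~\ref{th:circ} shows that the numbers
$|\lambda_j(B_m\cdots B_1)|^{2/m}$ become uniformly distributed on $[0,1]$,
whatever the relative growth of $m$ and $W$.

Now let the blocks have independent uniform entries $\pm W^{-1/2}$, with $W$
even. Two consecutive blocks have product zero with probability at least
$2^{-2W^2}$. If $W\to\infty$ and $m2^{-2W^2}\to\infty$, then $X$ is nilpotent
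with probability tending to one. Here $|x_i|=1$, and all hypotheses of
Theorem~\ref{th:circ} hold except \eqref{eq:SB}.
\end{example}

\begin{example}[Sharpness]\label{ex:sharp}
Let $g_i,g_i'$ be independent real standard Gaussian variables, and put
$\ell_0:=\E\log g_1^2\approx-1.27$. We use the expansion
$\det(YY^*+\eps I_n)=\sum_{|I|=|J|}\eps^{n-|I|}|\det Y_{I,J}|^2$.

(a) \emph{The rescaling is necessary.} Let $Y$ have diagonal entries $g_i$ and
subdiagonal entries $1$. Then $F=n\ell_0$, whereas
$\log\det(YY^*+\eps I_n)\geq\log\eps$.

(b) \emph{The rate in Theorem~\ref{th:reg} is optimal up to the double
logarithm.} Let $y_i=g_ie_i+g_i'e_{i+1}$, with indices modulo $n$. This is a
version of Dyson's chain \cite{Dys}. The expression minimized in
\eqref{eq:Lambda} is convex in $\log t$ and cyclically invariant, so
$\Lambda(\eps)=\E\log\det(YY^*+2\eps I_n)$. Cut the cycle into arcs of length
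$m$. In each arc, delete the last column and either the first or the last row.
The remaining minor is a product of $m-1$ of the $g_i'$, or of the $g_i$.
Choosing the larger one in each arc and using the central limit theorem gives
\[
 \Lambda(\eps)\geq\frac nm\bigl(\log\eps+m\ell_0+c\sqrt m\bigr).
\]
Since $\det Y=\prod g_i\pm\prod g_i'$, we have $F\leq n\ell_0+O(\sqrt n)$.
Taking $m$ to be a large multiple of $\log^2(1/\eps)$, and then $n$ a large
multiple of $m$, yields $\Lambda(\eps)-F\geq c'n/\log(1/\eps)$.

(c) \emph{The rate in Theorem~\ref{th:det} is at best $1/\log(1/\delta)$.} Let
$Y$ be diagonal, with $n/m$ entries of the form $e^{-m}g_i$ and the others of
the form $1+e^{-m}g_i$. Take $\Xi_i=\Sigma_i$. Then $\delta\asymp e^{-2m}$ and
$F/n=-2+\ell_0/m+O(e^{-m})$. Theorem~\ref{th:free} gives $\V/n=-2-1/m$.
We do not know whether the square root in Theorem~\ref{th:det} is needed.
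\end{example}

\section{Deterministic equivalents and rescalings}
\label{sec:det}

\subsection{Determinant calculus and partial rescalings}

We use two elementary facts repeatedly. First, for $U\succeq0$ and each $i$,
\begin{equation}\label{eq:linear}
 \det\Bigl(U+\sum_j\frac{p_j}{d_j}a_ja_j^*\Bigr)\prod_jd_j
 \quad\text{is a linear form in $(p_i,d_i)$ with nonnegative coefficients}
\end{equation}
when the other variables are positive. In particular, $\Phi(U,d)$ is
nondecreasing in $d$. Note also that $\Phi(U,\lambda d)=\Phi(\lambda U,d)$ for
$\lambda>0$.

Second, if $Q(\cdot)\succeq0$ and $f,g>0$ are functions on a measure space,
then
\begin{equation}\label{eq:holder}
 \det\int f^{1-\theta}g^\theta Q
 \leq\Bigl(\det\int fQ\Bigr)^{1-\theta}\Bigl(\det\int gQ\Bigr)^\theta,
 \qquad\theta\in[0,1].
\end{equation}
Indeed, $n!\det\int fQ$ is the integral of
$f(\zeta_1)\cdots f(\zeta_n)\D(Q(\zeta_1),\ldots,Q(\zeta_n))$ over $n$ copies of
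the space, so H\"older's inequality applies. A summand $Z^{1-\theta}$ with
$Z\succ0$ can be included, and interpolated between $Z$ and $I_n$, by adjoining
the spectral projections of $Z$ as atoms.

A \emph{rescaling} of the model is
\[
 Y':=RY\diag(t')^{1/2},\qquad \Xi_i':=t_i'R\,\Xi_iR^*,
\]
with $R$ invertible and $t'\in(0,\infty)^n$ deterministic. Primes denote
quantities computed in the rescaled model. Conditions \eqref{eq:SB} and
\eqref{eq:kappa} are preserved. The substitutions $U'=RUR^*$ and $P=R^*P'R$ give
\begin{equation}\label{eq:cov}
 F'=F+\chi,\qquad\V'=\V+\chi,\qquad
 \chi:=\log|\det R|^2+\sum_i\log t_i'.
\end{equation}
A rescaling may destroy the smallness of $\delta$. The next lemma shows that
stopping slightly short of it does not.

\begin{lemma}[Partial rescaling]\label{lem:partial}
Let $t\in(0,\infty)^n$ satisfy $S_t\succ0$, and let $\theta\in(0,1)$. For the
rescaling
\begin{equation}\label{eq:partial}
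 R:=S_t^{-(1-\theta)/2},\qquad t_i':=t_i^{1-\theta},
\end{equation}
one has $\rho'\leq\rho^\theta$ and $\delta'\leq3\delta^\theta$.
\end{lemma}

\begin{proof}
Put $p_i:=t_i\tr(S_t^{-1}S_i)$, so that $\sum_ip_i=n$. H\"older's inequality in
an eigenbasis of $S_t$ gives $\tr S_i'\leq p_i^{1-\theta}(\tr S_i)^\theta$.
Fix $B$ with $|B|_\op\leq1$. On the strip $0\leq\Re w\leq1$, consider the
bounded holomorphic functions
\[
 w\mapsto t_i^wS_t^{-w/2}\Sigma_iS_t^{-w/2},\qquad
 w\mapsto t_i^w\tr\bigl((x_ix_i^*-\Xi_i)S_t^{-w/2}BS_t^{-w/2}\bigr),
\]
measured in operator norm and in $L^1$ respectively. On $\Re w=0$ the matrix
$S_t^{-w/2}$ is unitary, so their norms are at most $|\Sigma_i|_\op$ and $M_i$.
On $\Re w=1$ their norms are at most $p_i$ and $2p_i$. The three-lines theorem
at $w=1-\theta$ gives
\[
 |\Sigma_i'|_\op+M_i'\leq3p_i^{1-\theta}\bigl(|\Sigma_i|_\op+M_i\bigr)^\theta.
\]
Averaging over $i$ with H\"older's inequality proves both bounds.
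\end{proof}

\subsection{The regularized fixed point}

A \emph{weight} is a family $d=(d_i)$ in which $d_i$ is an integrable function
of $\Xi_i$, bounded below by a positive constant. A \emph{selector} is a family
$u=(u_i)$ in which $u_i$ is a function of $\Xi_i$ with values in $[0,1]$. For
$Z\succ0$, set
\begin{equation}\label{eq:J}
 \Gamma_i:=\E\Bigl[\frac{u_i}{d_i}\,\Xi_i\Bigr],\qquad
 \Gamma:=\sum_i\Gamma_i,\qquad
 \J_Z(d,u):=\Phi(Z+\Gamma,d)-\sum_i\E u_i.
\end{equation}
Then $\J_Z(\lambda d,u)=\J_{\lambda Z}(d,u)$ for $\lambda>0$. Fix
$\eta\in(0,1]$ and define
\[
 b_i:=1+\eta\tr S_i,\qquad
 \K(d,u):=\J_{\eta I_n}(d,u)+\sum_i\E\Bigl[\frac{u_ib_i}{d_i}\Bigr].
\]
If $d_i=b_i+\tr(P\Xi_i)$ for some $P\succeq0$, then
\begin{equation}\label{eq:KP}
 \K(d,u)=\Phi(\eta I_n+\Gamma,d)-\tr(P\Gamma).
\end{equation}

\begin{proposition}[Saddle point]\label{pro:saddle}
There are a weight $d^\circ$ with $d_i^\circ\geq b_i$ and a selector $u^\circ$
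such that
\begin{equation}\label{eq:saddle}
 \K(d^\circ,u)\leq\V_\eta:=\K(d^\circ,u^\circ)\leq\K(d,u^\circ)
\end{equation}
for all weights $d$ and selectors $u$. Moreover:
\begin{enumerate}
\item[\textnormal{(i)}] $\V\leq\V_\eta$, and $\V_\eta\to\V$ as
$\eta\downarrow0$ for a fixed model.
\item[\textnormal{(ii)}] If $\eta=\eps^3$ and $d$ is a weight with
$d_i\geq\eps$ for all $i$, then
$\V_\eta\leq\sup_u\J_{\eps I_n}(d,u)+\eps n(1+\rho)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0\preceq P\preceq\eta^{-1}I_n$ and $0\preceq U\preceq\sum_i\Sigma_i$, put
\[
 d_i:=b_i+\tr(P\Xi_i),\qquad
 G:=\Bigl(\eta I_n+U+\sum_i\frac{a_ia_i^*}{d_i}\Bigr)^{-1},\qquad
 u_i:=1-\frac{\E[a_i^*Ga_i\mid\Xi_i]}{d_i}\in[0,1].
\]
The map $(P,U)\mapsto(\E G,\Gamma)$ is continuous by dominated convergence, and
it sends this compact convex set into itself. Brouwer's theorem gives a
solution $(P^\circ,U^\circ)$ of
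\begin{equation}\label{eq:fp}
 P=\E G,\qquad U=\sum_i\E\Bigl[\frac{u_i}{d_i}\,\Xi_i\Bigr].
\end{equation}
Let $d^\circ,u^\circ,G^\circ$ be the associated quantities. Note that
$P^\circ\succ0$.

The function $U\mapsto\Phi(\eta I_n+U,d^\circ)-\tr(P^\circ U)$ is concave, and
its gradient at $U^\circ$ is $\E G^\circ-P^\circ=0$. It is therefore maximal at
$U^\circ$. By \eqref{eq:KP}, this proves the first inequality in
\eqref{eq:saddle}. Since $\Phi$ is nondecreasing in both arguments, it also
gives $\V_\eta\geq\V(P^\circ)\geq\V$.

For a weight $d$, let $s_i:=\log(d_i/d_i^\circ)$. By \eqref{eq:holder}, the
function $\lambda\mapsto\K(d^\circ e^{\lambda s},u^\circ)$ is convex on
$[0,1]$. Its right derivative at zero is
\[
 \sum_i\E\left[s_i\left(1-\frac{a_i^*G^\circ a_i}{d_i^\circ}
 -u_i^\circ\,\frac{\tr(P^\circ\Xi_i)+b_i}{d_i^\circ}\right)\right]
 =\sum_i\E[s_i(u_i^\circ-u_i^\circ)]=0.
\]
Differentiation under the expectations is legitimate because
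$\Xi_i/d_i^\circ$ is bounded and $|s_i|e^{-\lambda s_i}$ is at most the
integrable variable $|s_i|+2d_i^\circ/d_i$ for $\lambda\leq1/2$. This proves
the second inequality in \eqref{eq:saddle}. In particular, $\V_\eta$ does not
depend on the chosen solution of \eqref{eq:fp}.

To finish (i), fix $P\succ0$ and put $c_i:=\tr(P\Xi_i)$. Apply
\eqref{eq:saddle} and \eqref{eq:KP} with $d_i=b_i+\eta^{-1/2}c_i$. With
$W:=\eta^{-1/2}\Gamma$, we obtain
\[
 \V_\eta\leq\Phi(\sqrt\eta I_n+W,\ c+\sqrt\eta\,b)-\tr(PW)
 \leq\V(P)+\sqrt\eta\tr P+\sum_i\E\log\Bigl(1+\frac{\sqrt\eta\,b_i}{c_i}\Bigr).
\]
Let $\eta\downarrow0$ and take the infimum over $P$. For (ii), use
\[
 \V_\eta\leq\K(\eps^{-2}d,u^\circ)\leq\J_{\eps I_n}(d,u^\circ)+\eps\sum_ib_i.
 \qedhere
\]
\end{proof}

\subsection{A capacity inequality}

Gurvits' inequality $\capa\leq e^n\D$ loses a factor $e$ for each argument. We
need a version whose loss is small when the arguments are close to rank one.

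\begin{lemma}\label{lem:cap}
For vectors $y_i\in\C^n$, matrices $S_i\succeq0$, and $\alpha>0$,
\[
 \capa\bigl((y_iy_i^*+\alpha^2S_i)_i\bigr)
 \leq e^{\alpha n}\,\D\bigl((y_iy_i^*+\alpha S_i)_i\bigr).
\]
\end{lemma}

\begin{proof}
We use the facts on stable polynomials listed in Lemma~\ref{lem:stable}. Let
$g(r,t)=g_0(t)+rg_1(t)$ be stable with nonnegative coefficients. We claim that
\begin{equation}\label{eq:bivariate}
 \inf_{w>0}\frac{g(w,\alpha w)}w\leq e^\alpha(b+c),\qquad
 b:=\partial_rg(0,0),\quad c:=\partial_tg(0,0).
\end{equation}
If $g(0,0)=0$, let $w\to0$. Otherwise normalize so that $g(0,0)=1$. The
polynomial $g_0$ has only negative real roots, so $1\leq g_0(t)\leq e^{ct}$ for
$t\geq0$. For $\Im t>0$ we have $\Im(g_1(t)/g_0(t))\leq0$, since otherwise
$r=-g_0(t)/g_1(t)$ would give a zero of $g$ with $\Im r>0$. Hence $g_1/g_0$ has
nonpositive derivative on $[0,\infty)$, and
\[
 g(r,t)\leq(1+br)e^{ct},\qquad r,t\geq0.
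\]
Taking $w=1/c$, or $w\to\infty$ if $c=0$, proves \eqref{eq:bivariate}.

Now set
\[
 h_0(r,t):=\det\Bigl(\sum_ir_iy_iy_i^*+\alpha\sum_it_iS_i\Bigr),\qquad
 h_k:=(\partial_{r_k}+\partial_{t_k})h_{k-1}\big|_{r_k=t_k=0}.
\]
The passage from $h_{k-1}$ to $h_k$ amounts to identifying $r_k$ with $t_k$,
differentiating in this variable, and setting it to zero. Thus every $h_k$ is
stable. It has nonnegative coefficients and degree at most one in each $r_i$.
Define
\[
 m_k:=\inf_{w_{k+1},\ldots,w_n>0}\frac{h_k(w,\alpha w)}{w_{k+1}\cdots w_n}.
\]
Fixing $w_{k+1},\ldots,w_n$ and applying \eqref{eq:bivariate} in $(r_k,t_k)$
gives $m_{k-1}\leq e^\alpha m_k$. Finally, $m_0$ is the capacity in the
statement and $m_n$ is the mixed discriminant.
\end{proof}

\section{Probabilistic estimates}
\label{sec:prob}

\subsection{Logarithms of positive multi-affine functions}

In this subsection and the next, constants depend only on $L$ and $\gamma$. We
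put $\beta:=\gamma/8$.

\begin{lemma}\label{lem:multi}
Let $f(Q_1,\ldots,Q_n)$ be a real function of Hermitian matrices that is affine
in each argument and nonnegative on positive semidefinite arguments. Assume
that $f(S_1,\ldots,S_n)>0$. Then $\zeta:=\log f((y_iy_i^*)_i)$ is integrable,
and
\begin{align}
 \E\zeta&\geq\log f(S_1,\ldots,S_n)-Cn,\label{eq:m1}\\
 \E\log f\bigl((y_iy_i^*+\alpha S_i)_i\bigr)&\leq\E\zeta+Cn\alpha^\beta,
 &&\alpha>0,\label{eq:m2}\\
 \E e^{\lambda(\zeta-\E\zeta)}&\leq e^{Cn\lambda^2},
 &&|\lambda|\leq\beta/2.\label{eq:m3}
\end{align}
\end{lemma}

\begin{proof}
Fix positive semidefinite values of all arguments except the $i$-th. Then
$f=\tr(BQ_i)+c$ with $B\succeq0$ and $c\geq0$. Its value at $Q_i=y_iy_i^*$ is a
variable $q$ of the type considered in Lemma~\ref{lem:neg}. Its value at
$Q_i=S_i$ is $\E_iq$, where $\E_i$ integrates over $x_i$ only.

Replace $S_i$ by $y_iy_i^*$, one index at a time. By Lemma~\ref{lem:neg}, $f$
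remains positive almost surely, and each step changes $\log f$ by $O(1)$ in
$L^1$. This proves integrability and \eqref{eq:m1}. Next replace $y_iy_i^*$ by
$y_iy_i^*+\alpha S_i$, one index at a time. Each step increases $\log f$ by at
most $\log(1+\alpha\E_iq/q)$, whose $\E_i$-expectation is $O(\alpha^\beta)$.
This proves \eqref{eq:m2}.

Lemma~\ref{lem:neg} also gives $\E_ie^{\beta|\zeta-\E_i\zeta|}\leq C$. The
martingale differences of $\zeta$ are
$\zeta_i:=\E[\zeta-\E_i\zeta\mid x_1,\ldots,x_i]$. By Jensen's inequality,
$\E_ie^{\beta|\zeta_i|}\leq C$. Since $\E_i\zeta_i=0$, Taylor's formula yields
$\E_ie^{\lambda\zeta_i}\leq1+C\lambda^2$ for $|\lambda|\leq\beta/2$.
Integrating successively over $x_n,\ldots,x_1$ proves \eqref{eq:m3}.
\end{proof}

\subsection{From a random rescaling to a deterministic one}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
Lemma~\ref{lem:multi} with $f=\D$ shows that $F$ is finite. Clearly
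$\Lambda(\eps)\geq F$. Lemma~\ref{lem:cap} and \eqref{eq:m2}, both with
$\alpha=\sqrt\eps$, give
\begin{equation}\label{eq:random}
 \E\log\capa\bigl((y_iy_i^*+\eps S_i)_i\bigr)\leq F+Cn\eps^{\beta/2}.
\end{equation}
This is the desired estimate with the infimum over $t$ \emph{inside} the
expectation. It remains to exchange the two. Put
\[
 g(v):=\frac{\Lambda(e^{-v})-F}n,\qquad v\geq0.
\]
This function is nonnegative and nonincreasing. Concavity of $\log\det$,
Lemma~\ref{lem:cap} with zero vectors and $\alpha=1$, and \eqref{eq:m1} give
\[
 \Lambda(1)\leq\log\capa((2S_i)_i)\leq n\log(2e)+\log\D((S_i)_i)\leq F+Cn.
\]
Thus $g\leq C$. Fix $v\geq2$ and let $\eps:=e^{-v}$.

\medskip\noindent\emph{Step 1: coefficients.} Expand
\[
 h_\eps(t):=\det\Bigl(\sum_it_i(y_iy_i^*+\eps S_i)\Bigr)=\sum_kc_k(\eps)\,t^k,
\]
where $k$ ranges over the nonnegative integer vectors with sum $n$. Since
$y_iy_i^*$ has rank at most one, $c_k(\eps)$ is the value at $Q_i=y_iy_i^*$ of
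the coefficient of $t^k$ in
\[
 \sum_{I\subset[n]}\ \prod_{i\in I}(t_i\partial_{r_i})
 \det\Bigl(\sum_jr_jQ_j+\eps\sum_jt_jS_j\Bigr)\Big|_{r=0}.
\]
This coefficient is affine in each $Q_i$ and is a nonnegative combination of
mixed discriminants. Hence either $c_k(\eps)=0$ almost surely, in which case we
discard $k$, or Lemma~\ref{lem:multi} applies to $\log c_k(\eps)$.

The term indexed by $I$ carries the factor $\eps^{n-|I|}$, and it contributes
to $c_k$ only if $k_i\geq1$ for all $i\in I$. Therefore
\begin{equation}\label{eq:vacancy}
 c_k(\sqrt\eps)\geq e^{\nu(k)v/2}c_k(\eps),\qquad
 \nu(k):=\#\{i:k_i=0\}=\frac12\sum_i|k_i-1|.
\end{equation}

\medskip\noindent\emph{Step 2: a random exponent.} Set
$\phi_\eps(s):=\E\log h_\eps(e^s)-s\cdot\one$ for $s\in\mathbb R^n$, so that
$\Lambda(\eps)=\inf\phi_\eps$. For $\sigma>0$, let $s$ minimize
$\phi_\eps(s)+\sigma|s|^2/2$. Given $Y$, draw an exponent $N$ with
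probabilities
\[
 p_k:=\frac{c_k(\eps)e^{s\cdot k}}{h_\eps(e^s)},
\]
and let $\pi^\sigma$ be the unconditional law of $N$. Stationarity gives
\[
 \E N-\one=\nabla\phi_\eps(s)=-\sigma s,\qquad\text{so}\qquad
 s\cdot(\E N-\one)\leq0.
\]
Also $\sigma|s|^2/2\leq\phi_\eps(0)-F$, so $\sigma s\to0$ as $\sigma\to0$.
The laws $\pi^\sigma$ live on a fixed finite set. Along a sequence
$\sigma\to0$, they converge to a law $\pi$ with mean $\one$.

\medskip\noindent\emph{Step 3: the entropy of $\pi$ is small.} For any
$s'\in\mathbb R^n$, inequality \eqref{eq:vacancy} and Jensen's inequality for
the probabilities $p_k$ give
\[
 \phi_{\sqrt\eps}(s')\geq\phi_\eps(s)+(s'-s)\cdot(\E N-\one)+\frac v2\,\E\nu(N)
 \geq F+s'\cdot(\E N-\one)+\frac v2\,\E\nu(N).
\]
Let $\sigma\to0$ and then minimize over $s'$. This yields
\[
 \bar\nu:=\sum_k\pi_k\nu(k)\leq\frac{2n\,g(v/2)}v.
\]
Let $H$ denote Shannon entropy. Compare $\pi$ with the law on $\mathbb Z^n$
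proportional to $\prod_i\vartheta^{|k_i-1|}$, where $\vartheta:=v^{-2}$.
Nonnegativity of relative entropy gives
\begin{equation}\label{eq:entropy}
 H(\pi)\leq2\bar\nu\log\frac1\vartheta+n\log\frac{1+\vartheta}{1-\vartheta}
 \leq8n\,g(v/2)\frac{\log v}v+\frac{4n}{v^2}.
\end{equation}

\medskip\noindent\emph{Step 4: decoupling $N$ from $Y$.} Write
$c_k:=c_k(\eps)$. From $\log h_\eps(e^s)=\log c_N+s\cdot N-\log p_N$ we get
\[
 \Lambda(\eps)\leq\phi_\eps(s)=\E\log c_N+s\cdot(\E N-\one)+H(N\mid Y)
 \leq\E\log c_N+H(\pi^\sigma).
\]
Put $\zeta_k:=\log c_k-\E\log c_k$. For $0<\lambda\leq\beta/2$, Jensen's
inequality and \eqref{eq:m3} give
\[
 \lambda\E\zeta_N-H(\pi^\sigma)=\E\log\bigl(\pi^\sigma_Ne^{\lambda\zeta_N}\bigr)
 \leq\log\sum_k\pi_k^\sigma\,\E e^{\lambda\zeta_k}\leq Cn\lambda^2.
\]
Combining the last two displays and letting $\sigma\to0$, we find
\[
 \Lambda(\eps)\leq\E\sum_k\pi_k\log c_k+\frac{2H(\pi)}\lambda+Cn\lambda.
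\]
The law $\pi$ is deterministic and has mean $\one$. Hence, for every
realization of $Y$ and every $t$,
\[
 \sum_k\pi_k\log c_k=\sum_k\pi_k\log(c_kt^k)-\sum_i\log t_i
 \leq\log\frac{h_\eps(t)}{t_1\cdots t_n}.
\]
Taking the infimum over $t$ and using \eqref{eq:random}, we obtain
\begin{equation}\label{eq:decoupled}
 g(v)\leq Ce^{-\beta v/2}+\frac{2H(\pi)}{n\lambda}+C\lambda.
\end{equation}

\medskip\noindent\emph{Step 5: iteration.} Choose $\lambda:=64\log v/v$. This
is at most $\beta/2$ for $v\geq v_0$, where $v_0\geq6$ depends only on
$\gamma$. Inequalities \eqref{eq:entropy} and \eqref{eq:decoupled} give
\[
 g(v)\leq\frac14\,g(v/2)+C\,\frac{\log v}v,\qquad v\geq v_0.
\]
Halving $v$ at most doubles $\log v/v$. Since $g$ is bounded on $[0,v_0]$,
induction over dyadic intervals yields $g(v)\leq C'\log v/v$ for $v\geq v_0$.
This proves the bound on $\Lambda(\eps)-F$. The last assertion follows by
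choosing a nearly optimal $t$ in \eqref{eq:Lambda}.
\end{proof}

\subsection{Comparison at fixed regularization}

\begin{lemma}\label{lem:var}
Let $G:=(Z+\sum_jw_jw_j^*)^{-1}$, where $Z\succeq\eta I_n$ is deterministic,
$\eta\in(0,1]$, and the $w_j$ are independent vectors with $|w_j|^2\leq1/\eta$.
If $\Xi_i$ is independent of $(w_j)_j$ and satisfies \eqref{eq:kappa}, then
\[
 \E\bigl|\tr\bigl(\Xi_i(G-\E G)\bigr)\bigr|^2
 \leq2\kappa\,\eta^{-4}|\Sigma_i|_\op\tr\Sigma_i.
\]
\end{lemma}

\begin{proof}
Let $G_{-j}$ be the same inverse without the $j$-th term. The Sherman--Morrison
formula gives $G_{-j}-G=v_jv_j^*$, with
$v_j:=(1+w_j^*G_{-j}w_j)^{1/2}Gw_j$. Hence
\[
 |v_j|^2\leq\eta^{-1},\qquad
 \sum_jv_jv_j^*\preceq(1+\eta^{-2})G\preceq2\eta^{-3}I_n.
\]
Apply the Efron--Stein inequality conditionally on $\Xi_i$, and then
\eqref{eq:kappa} conditionally on the $w_j$. The left-hand side is at most
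\[
 \sum_j\E(v_j^*\Xi_iv_j)^2\leq\kappa\sum_j\E(v_j^*\Sigma_iv_j)^2
 \leq\kappa\,\eta^{-1}|\Sigma_i|_\op\cdot2\eta^{-3}\tr\Sigma_i.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:fixed}
Under \eqref{eq:kappa}, for every $\eta\in(0,1]$,
\[
 \bigl|\E\log\det(YY^*+\eta I_n)-\V_\eta\bigr|
 \leq Cn\bigl(\eta\rho+\eta^{-3}\sqrt{\delta\rho}\bigr),
\]
where $C$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
We replace the columns one at a time. Let $d$ be a weight with $d_i\geq b_i$
and let $u$ be a selector; both will be chosen below. Put
$\ell_j:=1+\eta|y_j|^2$. For $0\leq k\leq n$, define
\begin{align*}
 H_k&:=\eta I_n+\sum_{j\leq k}\Bigl(\frac{a_ja_j^*}{d_j}+\Gamma_j\Bigr)
      +\sum_{j>k}\frac{y_jy_j^*}{\ell_j},\\
 \Psi_k&:=\E\log\det H_k
   +\sum_{j\leq k}\E\Bigl[\log d_j-u_j+\frac{u_jb_j}{d_j}\Bigr]
   +\sum_{j>k}\E\log\ell_j.
\end{align*}
Then $\Psi_n=\K(d,u)$. Since $\ell_j\geq1$, fact \eqref{eq:linear} with $y_j$
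in place of $a_j$ gives
\begin{equation}\label{eq:Psi0}
 0\leq\Psi_0-\E\log\det(YY^*+\eta I_n)\leq\sum_j\E\log\ell_j\leq n\eta\rho.
\end{equation}

Fix $i$. Let $G:=(H_{i-1}-y_iy_i^*/\ell_i)^{-1}$, which is independent of
$(x_i,\Xi_i)$, and put
\[
 w:=a_i^*Ga_i,\qquad\hat d_i:=b_i+\tr(\Xi_i\,\E G),\qquad
 \bar G:=\Bigl(G^{-1}+\frac{a_ia_i^*}{d_i}\Bigr)^{-1}.
\]
The rank-one determinant formula gives
\[
 \Psi_{i-1}-\Psi_i=\E\Bigl[\log\frac{\ell_i+y_i^*Gy_i}{d_i+w}
 -\log\det(I_n+\bar G\Gamma_i)+u_i-\frac{u_ib_i}{d_i}\Bigr].
\]
We make two approximations in this identity. First,
\begin{align*}
 (\ell_i+y_i^*Gy_i)-(\hat d_i+w)
 ={}&(\ell_i-b_i)+2\Re(a_i^*Gx_i)\\
 &+\bigl(x_i^*Gx_i-\tr(\Xi_iG)\bigr)+\tr\bigl(\Xi_i(G-\E G)\bigr).
\end{align*}
The first three terms have $L^1$ norms at most $2\eta\tr S_i$,
$2\eta^{-1}|a_i||\Sigma_i|_\op^{1/2}$ and $\eta^{-1}M_i$. Lemma~\ref{lem:var}
bounds the fourth, because $|y_j|^2/\ell_j$ and $|a_j|^2/d_j$ are at most
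$1/\eta$. Both parentheses on the left are at least one, so the same bounds
control the difference of their logarithms.

Second, $\Gamma_i\preceq\Sigma_i/b_i$, so $|\Gamma_i|_\op\leq|\Sigma_i|_\op$
and $\tr\Gamma_i\leq1/\eta$. The matrix $G-\bar G$ is positive semidefinite, of
rank at most one and of norm at most $1/\eta$. Hence
\[
 0\leq\tr(G\Gamma_i)-\log\det(I_n+\bar G\Gamma_i)
 \leq\tr\bigl((G-\bar G)\Gamma_i\bigr)+\tfrac12\tr\bigl((\bar G\Gamma_i)^2\bigr)
 \leq2\eta^{-3}|\Sigma_i|_\op.
\]
Moreover, $\E\tr(G\Gamma_i)=\E[u_i(\hat d_i-b_i)/d_i]$. We conclude that
\begin{equation}\label{eq:step}
 \Psi_{i-1}-\Psi_i
 =\E\Bigl[\log\frac{\hat d_i+w}{d_i+w}-u_i\,\frac{\hat d_i-d_i}{d_i}\Bigr]
 +\mathcal R_i,\qquad
 \sum_i|\mathcal R_i|\leq Cn\bigl(\eta\rho+\eta^{-3}\sqrt{\delta\rho}\bigr).
\end{equation}
The bound on the remainders uses $|\Sigma_i|_\op+M_i\leq3\tr S_i$ and the
Cauchy--Schwarz inequality in $i$.

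The function $\hat d_i$ of $\Xi_i$ depends only on the choice of $(d_j,u_j)$
for $j<i$. We may therefore choose the parameters recursively.

For the lower bound, take $u=u^\circ$ and $d_i=\hat d_i$. The expectation in
\eqref{eq:step} vanishes, and $\Psi_n=\K(d,u^\circ)\geq\V_\eta$.

For the upper bound, take $d=d^\circ$ and let $u_i$ be the indicator of
$\{\hat d_i>d_i^\circ\}$. The integrand in \eqref{eq:step} is then nonpositive,
because $w\geq0$ and $\log(1+x)\leq x$. Also
$\Psi_n=\K(d^\circ,u)\leq\V_\eta$.

In both cases, summing \eqref{eq:step} and using \eqref{eq:Psi0} completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:free}]
It suffices to treat $z=0$. Let $Y_N$ be obtained from $Y_\free$ by replacing
the $c_{ji}$ by independent $N\times N$ complex Ginibre matrices with entries of
variance $1/N$. Its columns are independent and Gaussian. The column indexed by
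$(i,k)$ has mean $a_i\otimes e_k$ and covariance $\Sigma_i\otimes I_N/N$. For
the deterministic profile, $\rho$ and the $b_i$ are unchanged and $\delta\to0$
as $N\to\infty$.

If $(P,U)$ solves \eqref{eq:fp} for $Y$, then $(P\otimes I_N,U\otimes I_N)$
solves it for $Y_N$. So the saddle value for $Y_N$ is $N\V_\eta$. By
Voiculescu's theorem \cite{Voi}, the moments of the expected spectral
distribution of $Y_NY_N^*$ converge to those of $Y_\free Y_\free^*$.
Proposition~\ref{pro:fixed} therefore gives
\[
 \bigl|(\tr\otimes\tau)\log(Y_\free Y_\free^*+\eta)-\V_\eta\bigr|\leq Cn\eta\rho.
\]
Let $\eta\downarrow0$, using monotone convergence and
Proposition~\ref{pro:saddle}(i).
\end{proof}

\subsection{Removal of the regularization}

\begin{proof}[Proof of Theorem~\ref{th:det}]
The fluctuation bound follows from \eqref{eq:m3} with $f=\D$ and
$\lambda=\pm\beta/(2\sqrt n)$. For the mean, set
\[
 \theta:=\sqrt{\omega(\delta)}\leq e^{-1/2},\qquad
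 \eps:=\delta^{\theta/20},\qquad\eta:=\eps^3.
\]
The definition of $\omega$ gives
$\omega(\eta)\leq\frac{20}{3\theta}\omega(\delta)=\frac{20}3\theta$. Also
$\eps=O(\omega(\eta))$ and $\eta^{-3}\delta^{\theta/2}=\eps$. By
Lemma~\ref{lem:partial} and Proposition~\ref{pro:fixed}, every partial
rescaling \eqref{eq:partial} with this $\theta$ satisfies
\begin{equation}\label{eq:anyframe}
 \E\log\det(Y'Y'^*+\eta I_n)=\V_\eta'+O(n\theta).
\end{equation}
We shall prove the two inequalities
\begin{equation}\label{eq:two}
 \V\leq(1-\theta)F+Cn\theta,\qquad F\leq(1-\theta)\V+Cn\theta.
\end{equation}
Since $F$ is finite and $1-\theta$ is bounded below, they imply the theorem.

\medskip\noindent\emph{First inequality.} By Theorem~\ref{th:reg}, there is a
deterministic $t$ with
\[
 \E\log\det(YTY^*+\eta S_t)-\sum_i\log t_i\leq F+Cn\theta.
\]
Use this $t$ in \eqref{eq:partial}, and let $\chi$ be as in \eqref{eq:cov}.
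Inequality \eqref{eq:holder} gives
\begin{align*}
 \E\log\det(Y'Y'^*+\eta I_n)-\chi
 &=\E\log\det\bigl(YT^{1-\theta}Y^*+\eta S_t^{1-\theta}\bigr)
   -(1-\theta)\sum_i\log t_i\\
 &\leq(1-\theta)(F+Cn\theta)+\theta\,\E\log\det(YY^*+\eta I_n).
\end{align*}
The last expectation is at most $n\log(1+\rho)$. By \eqref{eq:anyframe} and
$\V'_\eta\geq\V'=\V+\chi$, the left-hand side is at least $\V-Cn\theta$.

\medskip\noindent\emph{Second inequality.} Fix $P\succ0$ and put
\[
 c_i:=\tr(P\Xi_i),\qquad t_i:=\frac1{\E c_i},\qquad d_i:=c_i+\frac\eps{t_i}.
\]
We first check that the regularization $\eps S_t$ changes $\V(P)$ little. Let
$u$ be a selector, let $\Gamma$ be given by \eqref{eq:J}, and set
$W:=\Gamma+\eps\sum_it_i\Sigma_i$. Then $\tr(PW)\leq\sum_i\E u_i+\eps n$, and
\[
 \J_{\eps S_t}(d,u)=\E\log\Bigl[\det\Bigl(W+\sum_i\frac{1+\eps t_id_i}{d_i}\,a_ia_i^*\Bigr)
 \prod_id_i\Bigr]-\sum_i\E u_i.
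\]
By \eqref{eq:linear}, replacing the pair $(1+\eps t_id_i,d_i)$ by $(1,c_i)$
divides the bracket by at most $(1+\eps t_id_i)\,d_i/c_i$. The logarithm of this
factor has expectation $O(\eps^\beta)$, by Lemma~\ref{lem:neg}. Therefore
\begin{equation}\label{eq:harmless}
 \J_{\eps S_t}(d,u)\leq\Phi(W,c)-\tr(PW)+Cn\eps^\beta\leq\V(P)+Cn\theta.
\end{equation}
Here we used $\eps^\beta=O(\omega(\eta))$. If $W$ is singular, apply the same
argument to $W+\lambda I_n$ and let $\lambda\downarrow0$.

Now use this $t$ in \eqref{eq:partial}. In the rescaled model, the weight
$d_i':=(t_id_i)^{1-\theta}$ is at least $\eps$. For every selector $u$,
\eqref{eq:holder} gives
\[
 \J'_{\eps I_n}(d',u)-\chi=\J_{\eps S_t^{1-\theta}}(d^{1-\theta},u)
 \leq(1-\theta)\J_{\eps S_t}(d,u)+\theta\,\J_{\eps I_n}(\one,u),
\]
and $\J_{\eps I_n}(\one,u)\leq n\log(1+\rho)$. Combining \eqref{eq:anyframe},
Proposition~\ref{pro:saddle}(ii) and \eqref{eq:harmless}, we obtain
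\[
 F=F'-\chi\leq\sup_u\J'_{\eps I_n}(d',u)-\chi+Cn\theta
 \leq(1-\theta)\V(P)+Cn\theta.
\]
The constants do not depend on $P$. Taking the infimum over $P$ proves the
second inequality in \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eig}]
Replacing $A$ by $A-zI_n$ leaves $L,\gamma,\kappa,\delta$ unchanged and
replaces $\rho$ by at most $2\rho+2|z|^2$. The condition
$\E|\det(Y-zI_n)|^2>0$ fails for at most $n$ values of $z$. The function
$z\mapsto\V^z$ is Borel, since both extrema in \eqref{eq:V} can be restricted
to countable dense sets. For the infimum, this follows from
$|\V(P_1)-\V(P_2)|\leq2ns$ whenever $e^{-s}P_1\preceq P_2\preceq e^sP_1$.

Put $F^z:=\E\log|\det(Y-zI_n)|^2$. For $|z|\leq r$ we have $F^z\leq Cn$. Also,
$\int_{|z|\leq r}\log|\lambda-z|\,d^2z$ is bounded below uniformly in
$\lambda\in\C$. Hence $\int_{|z|\leq r}|F^z|\,d^2z\leq Cn$. Integrating
Theorem~\ref{th:det} gives
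\begin{equation}\label{eq:L1}
 \E\int_{|z|\leq r}\bigl|\log|\det(Y-zI_n)|^2-\V^z\bigr|\,d^2z
 =O\bigl(n\sqrt{\omega(\delta)}+\sqrt n\bigr).
\end{equation}
The result now follows from
$\int f\,d\mu_Y=\frac1{4\pi n}\int\Delta f(z)\log|\det(Y-zI_n)|^2\,d^2z$.
\end{proof}

\subsection{Doubly stochastic profiles}

\begin{proof}[Proof of Theorem~\ref{th:circ}]
Here $\rho=1$, and $n\to\infty$ because $\delta\geq1/n$. Put $r_i:=\tr\Xi_i$
and $\varsigma:=\frac1n\sum_i\E|r_i-1|$. Since $\E||x_i|^2-r_i|\leq M_i$, the
condition in the theorem is equivalent to $\varsigma\to0$. We have $\E r_i=1$,
and $\E r_i^2\leq\kappa$ by \eqref{eq:kappa} and Minkowski's inequality. Let
\[
 \varphi(s):=\sup_{\alpha>0}\{\log(s+\alpha)-\alpha\}
 =\begin{cases}s-1,&0\leq s\leq1,\\ \log s,&s\geq1.\end{cases}
\]
Then $\varphi(|z|^2)$ is the mean of $\log|\lambda-z|^2$ for $\lambda$ uniform
on the unit disk. Write $s:=|z|^2$.

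\medskip\noindent\emph{Upper bounds.} Take $P=I_n$ in \eqref{eq:V}. Hadamard's
inequality and Jensen's inequality give
\begin{equation}\label{eq:up1}
 \V^z\leq\sum_i\sup_{\alpha>0}\{\E\log(s+\alpha r_i)-\alpha\}\leq n\varphi(s).
\end{equation}
Moreover, $s+\alpha r_i\leq r_i(\alpha+|z|)(1+|z|/r_i)$, and Pinsker's
inequality gives $\E\log r_i\leq-\frac12(\E|r_i-1|)^2$. With
Lemma~\ref{lem:neg}, the first inequality in \eqref{eq:up1} yields
\begin{equation}\label{eq:up2}
 \frac{\V^z}n\leq-1-\frac{\varsigma^2}2+C|z|^\beta,\qquad|z|\leq1.
\end{equation}

\medskip\noindent\emph{Lower bound.} Fix $P\succ0$ and put
$c_i:=\tr(P\Xi_i)$. Take $U=\alpha P^{-1}$ in \eqref{eq:V}. Concavity of
$\log\det$ gives
\[
 \V^z(P)\geq n\bigl(\log(s+\alpha)-\alpha\bigr)
 +\frac\alpha{s+\alpha}\Bigl(\sum_i\E\log c_i-\log\det P\Bigr).
\]
Jensen's inequality in an eigenbasis of $P$ gives
$r_i\log(c_i/r_i)\geq\tr(\Xi_i\log P)$. Since $\E[r_i\log r_i]\geq0$ and
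$\sum_i\Sigma_i=I_n$, it follows that
$\sum_i\E[r_i\log c_i]\geq\log\det P$. Furthermore,
\[
 \bigl|\E[(r_i-1)\log c_i]\bigr|
 \leq\|r_i-1\|_{L^{3/2}}\Bigl\|\log\frac{c_i}{\E c_i}\Bigr\|_{L^3}
 \leq C\bigl(\E|r_i-1|\bigr)^{1/3},
\]
by Lemma~\ref{lem:neg} and interpolation between $L^1$ and $L^2$. Hence
\begin{equation}\label{eq:low}
 \frac{\V^z}n\geq\varphi(|z|^2)-C\varsigma^{1/3}.
\end{equation}

If $\varsigma\to0$, then \eqref{eq:up1} and \eqref{eq:low} give
$\V^z/n\to\varphi(|z|^2)$ uniformly, and Theorem~\ref{th:eig} yields the
circular law.

Conversely, assume the circular law and fix $r\in(0,1]$. The function
$\lambda\mapsto\int_{|z|\leq r}\log|\lambda-z|^2\,d^2z$ is continuous with
logarithmic growth, and $\E\int|\lambda|^2\,d\mu_X\leq\rho=1$. By uniform
integrability, $\frac1n\int_{|z|\leq r}F^z\,d^2z$ converges to
$\int_{|z|\leq r}\varphi(|z|^2)\,d^2z\geq-\pi r^2$. By \eqref{eq:L1}, the same
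holds with $\V^z$ in place of $F^z$. Then \eqref{eq:up2} gives
$\limsup\varsigma^2\leq2Cr^\beta$. Letting $r\to0$ shows that $\varsigma\to0$.
\end{proof}

\appendix

\section{Auxiliary results}

\begin{lemma}[Negative moments]\label{lem:neg}
Let $q$ be a finite sum of terms $|b+v^*x_i|^2$ with deterministic $b\in\C$ and
$v\in\C^n$, or a conditional expectation of such a sum. If $\E q>0$ and
$\beta=\gamma/8$, then
\[
 \E\Bigl(\frac q{\E q}\Bigr)^{-\beta}\leq L+5.
\]
Consequently, $\E e^{\beta|\log(q/\E q)|}\leq L+6$, and
$\E\log(1+\alpha\E q/q)\leq(L+5)\alpha^\beta/\beta$ for all $\alpha>0$.
\end{lemma}

\begin{proof}
First let $q=|b+v^*x_i|^2$, with $\sigma^2:=v^*\Sigma_iv$ and
$|b|^2+\sigma^2=1$. We claim that
\[
 \mathbb P(q\leq s^2)\leq(L+4)s^{\gamma/2},\qquad s>0.
\]
This is trivial for $s>1/4$. For $s\leq1/4$ and $\sigma\geq\sqrt s$, it follows
from \eqref{eq:SB}. For $s\leq1/4$ and $\sigma<\sqrt s$, we have
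$|b|\geq\sqrt3/2$. The event then forces $|v^*x_i|\geq1/2$, which has
probability at most $4\sigma^2\leq4s$.

The claim gives $\mathbb P(q^{-\beta}>t)\leq(L+4)t^{-2}$, and hence
$\E q^{-\beta}\leq L+5$. Convexity of $t\mapsto t^{-\beta}$ extends this bound
to sums and to conditional expectations. The two consequences follow from
$\E(q/\E q)^\beta\leq1$ and $\log(1+x)\leq x^\beta/\beta$.
\end{proof}

Call a real polynomial \emph{stable} if it is identically zero, or if it has no
zero at which all variables have positive imaginary part. The following facts
are classical; see \cite[Section~2]{Wag}.

\begin{lemma}\label{lem:stable}
If $Q_1,\ldots,Q_m\succeq0$, then $\det(\sum_jt_jQ_j)$ is stable. Stability is
preserved by differentiation in a variable, by identification of two variables,
and by specialization of a variable to a real value. A nonzero stable
polynomial in one variable has only real roots.
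\end{lemma}

\end{document}
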